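\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Integrable deformations of local fibrations]{Integrable deformations of local fibrations:\\ a short proof of the Cerveau--Sc\'ardua theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a reduced and irreducible holomorphic germ at $0\in\C^n$, $n\geq 3$, whose zero set has normal crossings away from a subset of dimension at most $n-3$. Cerveau and Sc\'ardua proved that every integrable analytic deformation of $df$ has a holomorphic first integral which is analytic in the parameter. We give a short proof that uses neither Malgrange's singular Frobenius theorem, nor the L\^e--Saito theorem, nor relative cohomology. The first integral is obtained by analytic continuation along the fibers of $f$, and the maximum principle carries it to the origin. It is single-valued because the Milnor fiber has no first homology, a fact which we deduce from the Picard--Lefschetz formula for a plane curve.
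\end{abstract}

\maketitle

\section{Introduction and main results}
\label{section:introduction}

By the theorem of Frobenius, an integrable holomorphic one-form has a first integral near each point where it does not vanish. Malgrange \cite{malgrangeI,malgrangeII} extended this to singular sets of codimension at least three. In codimension two the statement fails, even for small deformations of an exact form $df$. Cerveau and Sc\'ardua \cite{CS} found a condition on the hypersurface $(f=0)$ under which the first integral survives every integrable deformation. Related results, with conditions on the periods of the deformation, appear in \cite{CS2,leon-scardua}. The purpose of this note is to prove the theorem of \cite{CS} with textbook tools.

\subsection{Main results}

Let $f\colon(\C^n,0)\to(\C,0)$ be a reduced holomorphic germ and let $X_f$ be its zero set. The critical set $S=(df=0)$ is the singular set of $X_f$ and has codimension at least two in $\C^n$. We write $X_f^*=X_f\setminus S$.

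\begin{Definition}
An \emph{integrable analytic deformation} of $df$ is a family $\omega_t=\sum_{i=1}^n A_i(x,t)\,dx_i$, with the $A_i$ holomorphic near $0\in\C^n\times\C$, such that $\omega_0=df$ and $\omega_t\wedge d_x\omega_t=0$.
\end{Definition}

Here $d_x$ is the differential with $t$ held fixed. The following is the main theorem of \cite{CS}. We prove it in \S~\ref{section:proof}, apart from a topological lemma whose proof is given in \S~\ref{section:homology}.

\begin{Theorem}[Cerveau--Sc\'ardua]
\label{Theorem:main}
Let $n\geq3$ and let $f$ be reduced and irreducible. Suppose that $X_f$ has only normal crossings outside an analytic subset $Y$ of dimension at most $n-3$. Then for every integrable analytic deformation $\omega_t$ of $df$ there are holomorphic germs $F$ and $g$ at $0\in\C^n\times\C$ such that
\[
F(x,0)=f(x),\qquad g(x,0)=1,\qquad \omega_t=g\,d_xF .
\]
In particular, $F(\cdot,t)$ is a holomorphic first integral of $\omega_t$ for all small $t$.
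\end{Theorem}

The proof in \cite{CS} starts from the theorem of L\^e and Saito \cite{le-saito}, which makes the Milnor fiber simply connected. That theorem contains the solution of Zariski's problem on complements of nodal plane curves. A relative cohomology lemma is then proved, and applied order by order to produce a formal first integral. Finally, Malgrange's theorem \cite{malgrangeII} provides a convergent one.

None of these steps is used below. Our first integral is holomorphic from the start at the regular points of $f$, so that convergence at the origin comes down to the maximum principle. As for the fiber, we need only its first homology group. This group vanishes because the monodromy minus the identity is both surjective and nilpotent on it.

\begin{Remark}
The ideas combined here have the following sources.
\begin{enumerate}
\item Continuing a first integral from a transversal along the leaves is the method of Reeb \cite{reeb} and of Mattei--Moussu \cite{mattei-moussu}. In \cite[\S~5]{CS} a linear equation is solved in the same way, starting from the transverse disc that we use. For forms whose initial part is $dP$, with $P$ homogeneous and as in Theorem~\ref{Theorem:main}, Cerveau and Mattei \cite{cerveau-mattei} had obtained a first integral by holonomy, desingularization and Deligne's theorem on nodal curves; see \cite[\S~1]{CS2}.
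\item The holonomy of a deformation along a fiber is familiar from the theory of Melnikov functions \cite[\S~3]{movasati}. Claim~\ref{Claim:holonomy} is an easy analytic case of Thurston's stability argument \cite{thurston}, which Langevin and Rosenberg applied to fibrations \cite{langevin-rosenberg}.
\item The statement of Lemma~\ref{Lemma:homology} is known, since it follows from \cite{le-saito}. Controlling the monodromy by the singularities in codimension one is also a known principle \cite{libgober,dimca-saito}. The proof of Claim~\ref{Claim:onto} is a standard argument of Zariski--Lefschetz type; compare \cite[Lemma~1.5]{nori}.
\end{enumerate}
\end{Remark}

\section{First integrals along the fibers, proof of Theorem~\ref{Theorem:main}}
\label{section:proof}

Take a small open ball $B\subset\C^n$ and then a much smaller open disc $D\subset\C$, both centered at $0$. We represent all germs on $B$. The set $W=B\cap f^{-1}(D)$ is called a \emph{Milnor tube}, and we put $L_c=W\cap f^{-1}(c)$ for $c\in D\setminus\{0\}$. We use the following basic facts about the Milnor fibration and the local conic structure (\cite[\S\S~2, 4, 5]{milnor}, \cite{le}, \cite[Chapters~1 and~3]{dimca}). They require no hypothesis on the singular set.
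\begin{itemize}
\item[(M.1)] The map $f\colon W\setminus X_f\to D\setminus\{0\}$ is a locally trivial fibration, and the inclusion $W\setminus X_f\subset B\setminus X_f$ is a homotopy equivalence.
\item[(M.2)] Every neighborhood of $0$ contains a Milnor tube $W'\subset W$, and the inclusion $W'\cap L_c\subset L_c$ is a homotopy equivalence for all small $c\neq0$.
\item[(M.3)] If $f$ is irreducible, then $X_f^*$ is connected.
\end{itemize}

Since $f$ is a submersion at the points of $X_f^*$, after shrinking $D$ there is a holomorphic map $\sigma\colon D\to W\setminus S$ with $f(\sigma(z))=z$. The fibration in (M.1) has a connected total space and a section, so its fibers $L_c$ are connected. We also put $L_0=X_f^*$. Thus $f\colon W\setminus S\to D$ is a submersion whose fibers $L_c$, $c\in D$, are all connected.

The normal crossings hypothesis enters only through the next lemma, which is proved in \S~\ref{section:homology}.

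\begin{Lemma}
\label{Lemma:homology}
For $f$ as in Theorem~\ref{Theorem:main} and $c\in D\setminus\{0\}$ we have $H_1(L_c,\Z)=0$.
\end{Lemma}

\subsection{Local first integrals}

For $p\in W\setminus S$, let $\mathcal I_p$ be the set of holomorphic germs $G(x,t)$ at $(p,0)$ such that
\[
d_xG\wedge\omega_t=0,\qquad G(x,0)=f(x).
\]
For $c\in D$, let $\Gamma_c$ be the set of holomorphic germs $\varphi(z,t)$ at $(c,0)$ with $\varphi(z,0)=z$. It is a group under composition in the variable $z$. We write $\varphi\circ G$ for $\varphi(G(x,t),t)$.

Let $c=f(p)$. Near $(p,0)$ the system $\omega_t=dt=0$ is regular and integrable. By the classical Frobenius theorem there is a submersion $(H,t)$ to $\C^2$ such that the solutions of $d_xG\wedge\omega_t=0$ are exactly the holomorphic functions of $(H,t)$. Since $\omega_0=df$, we have $H(x,0)=h(f(x))$ for an invertible germ $h$. Replacing $H$ by $h^{-1}(H)$, we get $H\in\mathcal I_p$. Hence \emph{$\mathcal I_p$ is not empty, and $\Gamma_c$ acts on it freely and transitively.}

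Suppose that $H$ is defined near $U\times\{0\}$, where $U$ is a small neighborhood of $p$. The map $(H,t)$ has the constant value $(c,0)$ on $(U\cap L_c)\times\{0\}$. Therefore every $\varphi\circ H$, with $\varphi\in\Gamma_c$, is holomorphic near the whole of this set. Covering a path by finitely many such sets $U$, we see that \emph{every element of $\mathcal I_p$ continues analytically along every path in $L_c$ starting at $p$}. Here $L_c$ is identified with $L_c\times\{0\}$. If the path ends at $q$, the result belongs to $\mathcal I_q$. By the monodromy theorem it depends only on the homotopy class of the path in $L_c$.

\begin{Claim}
\label{Claim:holonomy}
If $c\neq0$, the result of the continuation depends only on the end point of the path.
\end{Claim}

\begin{proof}
Fix $G\in\mathcal I_p$. Its continuation along a loop $\gamma$ is $\varphi_\gamma\circ G$ for a unique $\varphi_\gamma\in\Gamma_c$. Continuation commutes with the action of $\Gamma_c$, so $\varphi_{\gamma\gamma'}=\varphi_\gamma\circ\varphi_{\gamma'}$. Suppose that some $\varphi_\gamma$ is not the identity. Let $k\geq1$ be the least order in $t$ of the germs $\varphi_\gamma-z$, and write
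\[
\varphi_\gamma(z,t)=z+t^ku_\gamma(z)+O(t^{k+1}).
\]
Then $u_{\gamma\gamma'}=u_\gamma+u_{\gamma'}$. Hence a suitable Taylor coefficient of $u_\gamma$ at $c$ defines a non-zero homomorphism $\pi_1(L_c,p)\to(\C,+)$. This contradicts Lemma~\ref{Lemma:homology}.
\end{proof}

\subsection{Gluing}

For each $c\in D$ there is a unique $G^c\in\mathcal I_{\sigma(c)}$ such that
\[
G^c(\sigma(z),t)=z\quad\text{for $(z,t)$ near $(c,0)$}.
\]
Indeed, for any $G\in\mathcal I_{\sigma(c)}$ the germ $\varphi(z,t)=G(\sigma(z),t)$ belongs to $\Gamma_c$, and the condition says that $G^c=\varphi^{-1}\circ G$. By uniqueness, a representative of $G^c$ also represents $G^{c'}$ for all $c'$ near $c$.

Given $p\in W\setminus S$, put $c=f(p)$ and choose a path $\gamma$ in $L_c$ from $\sigma(c)$ to $p$. Let $F_p\in\mathcal I_p$ be the continuation of $G^c$ along $\gamma$.

\begin{Claim}
\label{Claim:gluing}
The germ $F_p$ does not depend on $\gamma$, and a representative of $F_p$ represents $F_q$ for all $q$ near $p$.
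\end{Claim}

\begin{proof}
The map $f$ is a submersion along $\gamma$. So, for $q$ near $p$, there is a path $\gamma_q$ in $L_{f(q)}$ from $\sigma(f(q))$ to $q$ which is uniformly close to $\gamma$. The finite chain of functions that continues $G^c$ along $\gamma$ then also continues $G^{f(q)}$ along $\gamma_q$. Thus the second assertion follows from the first.

If $p\notin X_f$, the first assertion is Claim~\ref{Claim:holonomy}. If $p\in X_f^*$, take two paths and represent the two resulting germs on one polydisc centered at $(p,0)$. Choose $q\notin X_f$ close to $p$. By the previous paragraph, both functions have the germ $F_q$ at $(q,0)$. They are therefore equal, by the identity theorem.
\end{proof}

\subsection{Extension to the origin}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Expand the germs $F_p$ in powers of $t$. By Claim~\ref{Claim:gluing}, the coefficients glue to holomorphic functions $f_0=f,f_1,f_2,\dots$ on $W\setminus S$. These extend holomorphically to $W$, because $S$ has codimension at least two.

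Choose linear coordinates $x=(x_1,x')$ with $f(x_1,0)\not\equiv0$. There is then a closed polydisc $P=\{|x_1|\leq r,\ \|x'\|\leq r'\}\subset W$ such that $f$ has no zero on the compact set $K=P\cap\{|x_1|=r\}$. Cover $K\times\{0\}$ by finitely many polydiscs on which germs $F_p$ have bounded representatives as in Claim~\ref{Claim:gluing}. Cauchy's inequalities give constants $M,R>0$ such that
\[
|f_j|\leq MR^j\quad\text{on $K$, for all $j\geq0$}.
\]
By the maximum principle in the variable $x_1$, the same inequalities hold on $P$. Hence
\[
F(x,t)=\sum_{j\geq0}f_j(x)\,t^j
\]
is holomorphic for $x$ in the interior of $P$ and $|t|<1/R$. It satisfies $F(x,0)=f(x)$. Its germ at $(p,0)$ is $F_p$ whenever $p\notin S$, so $d_xF\wedge\omega_t=0$ by the identity theorem.

Finally, the zero set of $d_xF$ meets $(t=0)$ in $S$, so it has codimension at least two in $(\C^{n+1},0)$. Off this set we have $\omega_t=g\,d_xF$ with $g$ holomorphic, and $g$ extends across it. Setting $t=0$ gives $g(x,0)=1$.
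\end{proof}

\begin{Remark}
Lemma~\ref{Lemma:homology} served only to exclude a non-zero homomorphism $\pi_1(L_c)\to\C$. So the conclusion of Theorem~\ref{Theorem:main} holds for every reduced irreducible $f$ whose Milnor fiber has first Betti number zero.
\end{Remark}

\begin{Example}
Claim~\ref{Claim:holonomy} can fail when $f$ is reducible. For $f=x_1x_2$ and $\omega_t=df+t\,x_1dx_2$, a local first integral off $X_f$ is $x_1x_2^{1+t}$. When $x_2$ turns once around $0$ inside $L_c$, we get $\varphi_\gamma(z,t)=e^{2\pi it}z$.
\end{Example}

\section{Some homology of the fibers}
\label{section:homology}

It remains to prove Lemma~\ref{Lemma:homology}. Homology has integer coefficients, and $T$ denotes the monodromy of the fibration (M.1) acting on $H_1(L_c)$, $c\neq0$. We first use the irreducibility of $f$.

\begin{Claim}
\label{Claim:wang}
The map $T-1\colon H_1(L_c)\to H_1(L_c)$ is surjective.
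\end{Claim}

\begin{proof}
A loop in $B\setminus X_f$ bounds a disc in $B$, which we may take disjoint from $S$ and transverse to $X_f^*$. So $H_1(B\setminus X_f)$ is generated by small positively oriented circles around $X_f^*$. These circles are all homologous by (M.3), and $f$ has winding number $1$ on each. By (M.1), it follows that $f_*\colon H_1(W\setminus X_f)\to H_1(D\setminus\{0\})$ is an isomorphism. Since $f$ is constant on $L_c$, the second arrow of the Wang exact sequence
\[
H_1(L_c)\xrightarrow{\ T-1\ }H_1(L_c)\longrightarrow H_1(W\setminus X_f)
\]
is zero.
\end{proof}

Next we cut the fibers by parallel planes. Choose linear coordinates $x=(y,w)\in\C^2\times\C^{n-2}$ such that $f(y,0)$ is reduced. For this, write $f$ as a unit times a Weierstrass polynomial in $y_1$, and take a $y_2$-axis on which its discriminant is not identically zero. Let $b\subset\C^2$ be a small closed Milnor ball for $f(y,0)$. For a small open ball $\Delta\subset\C^{n-2}$ and a small disc $D'\subset D$, both centered at $0$, put
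\[
V=(b\times\Delta)\cap f^{-1}(D')\subset W,\qquad \Psi=(w,f)\colon V\to\Delta\times D'.
\]
The map $\Psi$ is proper. Its fibers $C_{w,z}$ are compact pieces of plane curves.

The curve $C_{0,0}$ is transverse to $\partial b$, and it has interior points at which $\Psi$ is a submersion. After shrinking $\Delta$ and $D'$ we may therefore assume that:
\begin{itemize}
\item[(a)] the restriction of $\Psi$ to $V\cap(\partial b\times\Delta)$ is a submersion;
\item[(b)] $\Psi$ has a holomorphic section $s\colon\Delta\times D'\to V$.
\end{itemize}
By (a), the critical set of $\Psi$ avoids the boundary and is proper over $\Delta\times D'$. Hence the set $E$ of critical values is analytic. For $c\neq0$, the slice $E_c=\{w\in\Delta:(w,c)\in E\}$ consists of critical values of $w$ on the manifold $L_c$. By Sard's theorem it is a proper analytic subset of $\Delta$.

In particular the complement of $E$ is connected. Over it $\Psi$ is a fiber bundle, by Ehresmann's theorem. The fiber is the Milnor fiber of the reduced curve $f(y,0)=0$, so it is connected, by the argument given for $L_c$ in \S~\ref{section:proof}.

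\begin{Claim}
\label{Claim:onto}
For all small $c\neq0$ and all $a\in\Delta\setminus E_c$, the inclusion induces a surjection $H_1(C_{a,c})\to H_1(L_c)$.
\end{Claim}

\begin{proof}
By (M.2), every class in $H_1(L_c)$ is represented by a loop in $L_c$ lying in the interior of $V$. There the set $\Psi^{-1}(E_c\times\{c\})$ is analytic of dimension at most $n-2$, while $L_c$ has dimension $n-1$. So we can move the loop off this set. It then lies in the total space of the bundle over $\Delta\setminus E_c$ with fibers $C_{w,c}$.

This bundle has connected base and fiber, and it has the section $s(\cdot,c)$. By the homotopy exact sequence, the loop is homologous to the sum of a loop in $C_{a,c}$ and a loop in the image of the section. The latter is null-homotopic in $L_c$, because $s(\cdot,c)$ is defined on the whole ball $\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:homology}]
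Add to $Y$ the normal crossing points where three or more branches meet. We still have $\dim Y\leq n-3$, so $w(Y)$ has measure zero in $\C^{n-2}$. Near each point of $S\setminus Y$ we have $f=uv$, where $u,v$ are part of a coordinate system, and $S$ is the manifold $(u=v=0)$.

By Sard's theorem we can choose $a\in\Delta\setminus w(Y)$ which is a regular value of $w$ both on $X_f^*$ and on $S\setminus Y$. At the points of $C_{a,0}\cap X_f^*$ the function $f(\cdot,a)$ is then a submersion. At the points of $C_{a,0}\cap S$ the functions $u,v$ restrict to coordinates on the plane $(w=a)$. Thus the only critical points of $f(\cdot,a)$ on $C_{a,0}$ are finitely many non-degenerate interior ones. By compactness, $a\notin E_c$ for all small $c\neq0$.

Fix such a $c$, small enough for Claim~\ref{Claim:onto}, and let $T_a$ be the monodromy of the family of curves $C_{a,z}$ over the circle $|z|=|c|$. The Picard--Lefschetz formula \cite[Chapter~1]{AGV} gives
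\[
(T_a-1)\alpha=\pm\sum_i\langle\alpha,\delta_i\rangle\,\delta_i,\qquad \alpha\in H_1(C_{a,c}),
\]
where $\langle\,,\rangle$ is the intersection form and the $\delta_i$ are the vanishing circles, one near each node of $C_{a,0}$. These are disjoint circles on an oriented surface, so $\langle\delta_i,\delta_j\rangle=0$ for all $i,j$. Hence $(T_a-1)^2=0$.

The inclusions $C_{a,z}\subset L_z$ form a map of bundles over the circle. So the surjection of Claim~\ref{Claim:onto} intertwines $T_a$ and $T$, and $(T-1)^2=0$ on $H_1(L_c)$. But $(T-1)^2$ is surjective by Claim~\ref{Claim:wang}. Therefore $H_1(L_c)=0$. By (M.1) the same holds for every $c\in D\setminus\{0\}$.
\end{proof}

\end{document}
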